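\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{exm}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kd}{K^{\mathrm{dis}}}

\title{The Finite Type Groups of Delta Moves and Virtual Transverse Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hugelmeyer used diagram systems to show that the finite type groups of delta moves and of virtual transverse knots are finitely generated. We identify both groups, over the integers and in every rank. The first is an explicit quotient of the group ring of a Goussarov group of knots. The second is the finite type group of virtual knots with braid-like Reidemeister moves. We also settle the four conjectures of his paper: the conjecture on unknotting number is false, and the three conjectures on virtual transverse knots are true. In particular, transverse knots embed into virtual transverse knots.
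\end{abstract}

\section{Introduction}

In this paper, we determine the universal groups of two generalized finite type theories. Hugelmeyer \cite{H} attached groups $U_n(X)$ to any cubical complex $X$ and showed that a diagram system for $X$ supplies generators for them. His main applications are that the group $U_n(K^\Delta)$ of delta moves and the group $U_n(VTK)$ of virtual transverse knots are finitely generated \cite[Theorems 5 and 8]{H}. He left the computation of the first group open, computed the second modulo small primes for $n\le5$, and made four conjectures.

Finite type invariants based on \emph{disjoint} delta moves go back to Mellor \cite{Me} and Stanford \cite{S3}. Taniyama and Yasuhara \cite{TY} identified the additive ones. Habiro observed that all of them are Vassiliev invariants; see \cite[\S2.8]{Oh}, where the computation of the graded quotients is posed as a problem. The complex $K^\Delta$ has more cells than this theory, because several strands may pass through one clasp. We will express $U_n(K^\Delta)$ in terms of the Goussarov group of knots modulo Vassiliev invariants of order at most $n+1$ (Theorem \ref{main}). This gives a product formula for its rank. It also shows that an invariant of rank $n$ has Vassiliev order at most $2n$, that an invariant of Vassiliev order $n+1$ has rank at most $n$, and that both bounds are sharp. Knots of unknotting number one turn out to generate $U_n(K^\Delta)$, which disproves \cite[Conjecture 1]{H}. The same method computes the groups of disjoint delta moves.

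We then turn to virtual transverse knots. We will show that $U_n(VTK)$ is isomorphic to a finite type group of ordinary Gauss diagrams studied by Bar-Natan, Halacheva, Leung and Roukema \cite{BHLR} (Theorem \ref{vtk}). It follows that these invariants see only the braided virtual knot type and the self-linking number, which is \cite[Conjecture 3]{H}. The two remaining conjectures need invariants that are not of finite type, and we build them from the root system of a Coxeter group. We prove that distinct transverse knots stay distinct as virtual transverse knots \cite[Conjecture 2]{H}. We also prove that every transverse knot has infinitely many virtual negative stabilizations, a strong form of \cite[Conjecture 4]{H}.

Our isomorphisms reduce both theories to classical ones. We do not determine the ranks or the torsion of those classical groups, for which no general formula is known.

\section{Cubical complexes and finite type filtrations}

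We begin with the part of the framework of \cite{H} that we need. An $n$-cell of a cubical complex $X$ has corners $x_b\in X_0$, indexed by $b\in\{0,1\}^n$, and fixing some of the coordinates gives its faces. The \emph{alternating sum} of the cell is $\sum_b(-1)^{|b|}x_b$.

\begin{dfn}
Let $F_n(X)\subseteq\Z X_0$ be the span of the alternating sums of the $n$-cells. The \emph{rank $n$ finite type group} is $U_n(X)=\Z X_0/F_{n+1}(X)$. An invariant has \emph{rank at most $n$} if it factors through $U_n(X)$.
\end{dfn}

\begin{exm}
Let $K^{cc}$ be the complex of crossing changes of oriented knots. Then $J_n=F_n(K^{cc})$ is the Vassiliev filtration.
\end{exm}

\begin{exm}\label{chords}
Let $Y$ be a set of Gauss diagrams modulo some moves. A diagram with $n$ chosen chords gives an $n$-cell, whose corners are obtained by deleting subsets of those chords. Thus $U_n(Y)$ is $\Z Y$ modulo alternating sums over $n+1$ chords. By \cite[Theorem 2]{H}, this agrees with the presentation by subdiagram sums used in that paper.
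\end{exm}

The following observation is due to Goussarov \cite{Go}.

\begin{lem}\label{blocks}
Let $x$ be a corner of a cell of $X$, and let $S_1,\dots,S_k$ be disjoint sets of coordinates. For $I\subseteq\{1,\dots,k\}$, let $x_I$ be the corner obtained from $x$ by flipping all coordinates in $\bigcup_{i\in I}S_i$. Then $\sum_I(-1)^{|I|}x_I\in F_k(X)$.
\end{lem}

\begin{proof}
Let $z_j$ flip the $j$-th coordinate. The sum is $\prod_i(1-\prod_{j\in S_i}z_j)\,x$. Expand each factor using $1-z_1\cdots z_r=\sum_jz_1\cdots z_{j-1}(1-z_j)$. Up to sign, each resulting term is the alternating sum of a $k$-dimensional face.
\end{proof}

\section{Pure braids and the finite type theory of delta moves}

A \emph{caterpillar band} of rank $k$ is an embedded rectangle that meets a knot in its two ends and in $k$ interior rungs. The knot must orient the two ends coherently with the boundary of the rectangle. An $n$-cell of $K^\Delta$ is a knot with disjoint signed caterpillar bands whose ranks are positive and add up to $n$. To get a corner, push each rung off its band to one side or the other, and replace each band by a clasp of the given sign between its ends. The cells whose bands all have rank one form a subcomplex $\Kd$, the complex of disjoint delta moves.

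Let $\K$ be the monoid of oriented knots under connected sum, with the unknot written $1$. Write $K\sim_dK'$ if $K-K'\in J_d$. We use the following theorem of Goussarov and Habiro \cite{Go,Ha}; see also \cite[Theorems 1.4, 1.5 and 1.7]{TY}.
\begin{itemize}
\item[] We have $K\sim_dK'$ if and only if $K$ and $K'$ are related by $C_d$-moves. The quotient $G_d=\K/{\sim_d}$ is a finitely generated abelian group, and $\K\to G_d$ is the universal additive Vassiliev invariant of order less than $d$.
\end{itemize}
The group $G_2$ is trivial. Let $H_d$ be the kernel of $G_{d+1}\to G_d$, and let $p_d$ be its rank. This is the number of independent primitive rational Vassiliev invariants of order $d$. It is positive for $d\ge2$, and $p_2,\dots,p_9=1,1,2,3,5,8,12,18$ \cite{BN}.

\begin{dfn}
A \emph{weight} is an unbounded function $\omega:\Z_{>0}\to\Z_{\ge0}$ with $\omega(d+e)\ge\omega(d)+\omega(e)$. Let $E^\omega_n$ be the ideal of $\Z\K$ generated by the products
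$$(K_1-K_1')\cdots(K_r-K_r')\qquad\text{with }K_i\sim_{d_i}K_i'\text{ and }\textstyle\sum_i\omega(d_i)\ge n.$$
For $n\le0$ this is all of $\Z\K$.
\end{dfn}

\begin{thm}\label{main}
We have $F_n(X)=E_n^\omega$ for all $n$ in each of the cases
$$X=K^\Delta,\ \omega(d)=d-1;\qquad X=\Kd,\ \omega(d)=\lfloor d/2\rfloor;\qquad X=K^{cc},\ \omega(d)=d.$$
In particular, $U_n(K^\Delta)$ is the quotient of the group ring $\Z[G_{n+2}]$ by the ideal generated by the products
$$(g_1-1)\cdots(g_r-1)\qquad\text{with }g_i\in\ker(G_{n+2}\to G_{d_i})\text{ and }\textstyle\sum_i(d_i-1)>n.$$
\end{thm}

The case of $K^{cc}$ is known \cite{Ha,S2}; we include it for comparison. We postpone the proof and first draw the consequences.

\begin{thm}\label{cons}
The groups $U_n(K^\Delta)$ have the following properties.
\begin{itemize}
\item[1)] Give an additive Vassiliev invariant of order $d$ the weight $d-1$. The rational invariants of rank at most $n$ are exactly the polynomials of weighted degree at most $n$ in such invariants. Thus
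$$\sum_{n\ge0}\operatorname{rank}U_n(K^\Delta)\,q^n=\frac1{1-q}\prod_{d\ge2}\frac1{(1-q^{d-1})^{p_d}}.$$
If $H_2,\dots,H_{n+1}$ are torsion free, then $U_n(K^\Delta)$ is free abelian.
\item[2)] We have $J_{2n+1}\subseteq F_{n+1}(K^\Delta)\subseteq J_{n+2}$, and neither index can be improved.
\item[3)] Two knots are equal in $U_n(K^\Delta)$ if and only if they are equal in $G_{n+2}$.
\item[4)] Every knot is equal in $U_n(K^\Delta)$ to a knot of unknotting number one.
\end{itemize}
\end{thm}

\begin{proof}
For (1), let $G=G_{n+2}$. Choose $g_1,\dots,g_s\in G$ lifting bases of the spaces $H_d\otimes\Q$, and give $g_j$ weight $d-1$ if it comes from $H_d$. Since $G_2$ is trivial, the augmentation ideal of the ring $U_n(K^\Delta)$ is nilpotent. The maps $g\mapsto\exp(g\otimes1)$ and $g\otimes1\mapsto\log g$ respect weights. They therefore give inverse isomorphisms between $U_n(K^\Delta)\otimes\Q$ and the symmetric algebra of $G\otimes\Q$ truncated above weight $n$. This proves the rational statements. If the $H_d$ are free, choose the $g_j$ to lift integral bases. Then $U_n(K^\Delta)$ is the polynomial ring over $\Z$ on the elements $g_j-1$, modulo the monomials of weight greater than $n$.

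For (2), compare the generators in Theorem \ref{main}. We may assume that all $d_i\ge2$, because $\sim_1$ and $\sim_2$ coincide. Then $\sum d_i\ge2n+1$ implies $\sum(d_i-1)\ge n+1$, which in turn implies $\sum d_i\ge n+2$. Let $a_2$ be the second Conway coefficient. By (1), $a_2^n$ has rank at most $n$. It takes the value $n!$ on $(\text{trefoil}-1)^n\in J_{2n}$, so $J_{2n}\not\subseteq F_{n+1}(K^\Delta)$. A knot $K$ representing a nonzero element of $H_{n+2}$ has $K-1\in F_{n+1}(K^\Delta)\setminus J_{n+3}$.

Part (3) follows from Theorem \ref{main} and the second inclusion in (2). Finally, Ohyama, Taniyama and Yamada \cite{OTY} proved that for every knot $K$ and every $d$, some knot of unknotting number one has the same Vassiliev invariants as $K$ up to order $d$. With (3), this gives (4).
\end{proof}

Conjecture 1 of \cite{H} asserts that for some $n$, the looms with one bar generate a proper subgroup $A_{n,1}$ of $U_n(K^\Delta)$. This subgroup contains all knots of unknotting number one \cite[Theorem 4]{H}. By (4), the conjecture is false for every $n$.

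\begin{exm}
The ranks are as follows.
\begin{center}
\begin{tabular}{|c|ccccccccc|}
\hline
$n$&0&1&2&3&4&5&6&7&8\\ \hline
$\operatorname{rank}U_n(K^\Delta)$&1&2&4&8&16&31&61&116&220\\ \hline
\end{tabular}
\end{center}
Since $H_2\cong H_3\cong\Z$, we have $U_1(K^\Delta)\cong\Z^2$ and $U_2(K^\Delta)\cong\Z^4$.
\end{exm}

\begin{exm}
The proof of (1) applies to $\Kd$, with weight $\lfloor d/2\rfloor$ in place of $d-1$. The ranks of $U_0(\Kd),\dots,U_4(\Kd)$ are $1,3,11,38,129$. Since $\lfloor d/2\rfloor\ge d/3$ for $d\ge2$, we also get $J_{3n+1}\subseteq F_{n+1}(\Kd)\subseteq J_{2n+2}$. If $v_3$ is an additive invariant of order three, then $v_3^n$ has rank $n$ in this theory and Vassiliev order $3n$. Stanford \cite{S3} raised the possibility that all invariants of rank less than $n$ have order less than $2n$; the invariant $v_3^2$ rules this out.
\end{exm}

We now work toward Theorem \ref{main}. One inclusion comes from realizing a $C_{k+1}$-move with a single band. For the other, we write the cells as sums of pure braids and then separate the factors into a connected sum.

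We use the description of $C_k$-moves in \cite[\S1]{TY}. A $C_1$-move is a crossing change. A $C_k$-move is a pair of trivial tangles with $k+1$ strands. It is \emph{Brunnian}: deleting any one strand from both tangles makes them isotopic relative to the boundary. A $C_{k+1}$-move is obtained from a $C_k$-move by replacing one strand, in both tangles, by a thin band carrying a clasp.

\begin{lem}\label{realize}
If $k\ge1$ and $K\sim_{k+1}K'$, then $K-K'\in F_k(K^\Delta)$.
\end{lem}

\begin{proof}
We may assume that $K$ and $K'$ differ by one $C_{k+1}$-move $(T_1',T_2')$. Say it comes from the $C_k$-move $(T_1,T_2)$, and let $u_1,\dots,u_k$ be the strands that are not replaced. Draw $T_2$ without crossings. By the Brunnian property, we can draw $T_1$ with the $u_i$ in the same position as in $T_2$. In $T_1'$, the $u_i$ then cross nothing but the band.

Turn every place where the band passes over some $u_i$ into a rung. This gives a cell of $K^\Delta$ with $K$ as a corner. The orientation condition can be met, since adding a suitable half twist to a band and switching its clasp does not change the tangle. Let $S_i$ be the set of rungs on $u_i$.

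Suppose that we flip $S_i$ for all $i$ in a nonempty set $I$. Then the strands $u_i$ with $i\in I$ lie above everything else. Because $(T_1',T_2')$ is Brunnian, what lies beneath them is isotopic to the corresponding part of $T_2'$. The resulting corner is therefore $K'$, and the sum in Lemma \ref{blocks} equals $K-K'$.
\end{proof}

Let $P=\bigcup_mP_m$ be the pure braid group, with lower central series $\gamma_1=P,\gamma_2,\dots$, and let $\tau$ be the shift $\sigma_i\mapsto\sigma_{i+1}$. Put $\zeta_m=\sigma_1\cdots\sigma_{m-1}$. For $x\in P_m$, let $c(x)$ be the closure of $x\zeta_m$. By a Markov move, this knot does not depend on $m$. We extend $c$ linearly to $\Z P$. It has three properties.
\begin{itemize}
\item[a)] $c(xy)=c(y\,\tau(x))$, since $\zeta_mx=\tau(x)\zeta_m$ for large $m$.
\item[b)] $c(\tau^N(x)\,y)=c(x)c(y)$ if $y\in P_N$. Indeed, $\sigma_N$ then occurs only once in the braid and splits its closure as a connected sum.
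\item[c)] $c(yxy')\sim_dc(yy')$ if $x\in\gamma_d$ \cite{S1}.
\end{itemize}

A \emph{term} of length $r$ and degrees $d_1,\dots,d_r$ is a product $(x_1-1)\cdots(x_r-1)y$ with $x_i\in\gamma_{d_i}$ and $y\in P$. Its weight is $\sum\omega(d_i)$. Let $\Lambda_n$ be the span of the terms of weight at least $n$. Group elements can be moved to the right using $g(x-1)=(gxg^{-1}-1)g$. Hence $\Lambda_j\Lambda_k\subseteq\Lambda_{j+k}$, and each $\Lambda_n$ is invariant under conjugation by arbitrary braids. The Leibniz rule and the identity $xg-gx=(xgx^{-1}g^{-1}-1)gx$ give the following.
\begin{itemize}
\item[$(*)$] Let $z$ be a term of length $r$ and let $x\in\gamma_d$. Then $xz-zx$ is a sum of $r+1$ terms. In $r$ of them, the length is $r$ and one of the degrees has increased by $d$. The last has length $r+1$, with the degrees of $z$ and the new degree $d+1$.
\end{itemize}

\begin{lem}\label{braid}
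In each case of Theorem \ref{main}, we have $F_n(X)\subseteq c(\Lambda_n)$.
\end{lem}

\begin{proof}
A band of rank $k$ has a ball neighborhood that meets the knot in $k+2$ parallel arcs. Turn these arcs about the core of the band until they all point upward. This puts some half twists into the band. In each corner, slide the twists along the band to the clasp. Together with the clasp, they form a rational tangle whose fraction lies in $\frac12+\Z$ and is the same for all corners. A full turn of the last arc changes this fraction by $2$, so we can make it $\pm\frac12$. The corners then meet the ball in the pure braids
$$\sigma_1^{\epsilon_1}\cdots\sigma_k^{\epsilon_k}\,\sigma_{k+1}^{\pm2}\,\sigma_k^{-\epsilon_k}\cdots\sigma_1^{-\epsilon_1},\qquad\epsilon_i\in\{1,-1\},$$
where the middle exponent is fixed. Up to sign, their alternating sum is $D_1\cdots D_k(\sigma_{k+1}^{\pm2})$, where
$$D_i(z)=\sigma_iz\sigma_i^{-1}-\sigma_i^{-1}z\sigma_i=(xz'-z'x)x^{-1},\qquad x=\sigma_i^2,\quad z'=\sigma_i^{-1}z\sigma_i.$$
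When $\omega(d)=d-1$, statement $(*)$ gives $D_i\Lambda_j\subseteq\Lambda_{j+1}$, so this sum lies in $\Lambda_k$. When $\omega(d)=\lfloor d/2\rfloor$ and $k=1$, it lies in $\Lambda_1$, again by $(*)$. For $K^{cc}$, the local sum is $(\sigma_1^2-1)\sigma_1^{-1}$, and $\sigma_1^2-1\in\Lambda_1$.

Given an $n$-cell, place its balls around an axis and braid the rest of the knot by Alexander's procedure, leaving the balls fixed. Conjugate the resulting braid so that it has the same permutation as $\zeta_m$. The alternating sum is then the closure of $\pm z\zeta_m$, where $z$ is a product of conjugates of the local sums above and a pure braid. Thus $z\in\Lambda_n$.
\end{proof}

The next proof adapts Stanford's technique of sliding a braid around the closure \cite{S2,S3}.

\begin{lem}\label{slide}
For every weight $\omega$, we have $c(\Lambda_n)\subseteq E_n^\omega$.
\end{lem}

\begin{proof}
Let $w$ be a term of weight at least $n$. We induct on its length $r$, for all $n$ at once; the case $r=0$ is trivial. For fixed $r\ge1$ and $n$, we use a downward induction on the sum of the degrees. To start it, choose $D$ with $\omega(D)\ge n$. If the degrees add up to at least $rD$, then one of them is at least $D$. By (c), $c(w)$ is then a combination of differences $K-K'$ with $K\sim_DK'$, so it lies in $E_n^\omega$.

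In general, write $w=(x-1)z$, where $x\in\gamma_d$ and $z$ has length $r-1$. By (a),
$$c(w)=c\big(z(\tau(x)-1)\big)=c\big((\tau(x)-1)z\big)-c\big(\tau(x)z-z\tau(x)\big).$$
By $(*)$, $\tau(x)z-z\tau(x)$ is a sum of terms of length $r-1$ and one term of length $r$ whose degree sum exceeds that of $w$. All of them have weight at least $n$, because $\omega$ is superadditive and nondecreasing. By induction, their images lie in $E_n^\omega$. We may therefore replace $x$ by $\tau(x)$ without changing $c(w)$ modulo $E_n^\omega$. Doing so repeatedly and applying (b), we get
$$c(w)\equiv(c(x)-1)\,c(z)\pmod{E_n^\omega}.$$
Here $c(x)\sim_d1$ by (c), and $c(z)\in E^\omega_{n-\omega(d)}$ by induction. So the product lies in $E_n^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.]
Lemmas \ref{braid} and \ref{slide} give $F_n(X)\subseteq E_n^\omega$. For the converse, a connected sum of cells is a cell, so $F_j(X)F_k(X)\subseteq F_{j+k}(X)$. It remains to see that $K\sim_dK'$ implies $K-K'\in F_{\omega(d)}(X)$. For $K^{cc}$ this is the definition, and for $K^\Delta$ it is Lemma \ref{realize}. For $\Kd$ it follows from \cite[Theorem 1.1]{TY}, which says that the difference across a $C_{2k}$-move is a combination of alternating sums over $k$ disjoint $C_2$-moves, that is, delta moves.

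Finally, for $\omega(d)=d-1$, the ideal $E^\omega_{n+1}$ contains the kernel of $\Z\K\to\Z[G_{n+2}]$. In that group ring, $K-K'$ is a unit times $KK'^{-1}-1$. This gives the stated presentation.
\end{proof}

\section{Virtual transverse knots and dotted Gauss diagrams}

Let $VB_m$ be the virtual braid group on $m$ strands. Following \cite{H}, $VTK$ is the set of virtual braids with one-component closure, modulo conjugation and the positive stabilization $\beta\leftrightarrow\sigma_m\beta$ for $\beta\in VB_m$. If we also allow the negative stabilization $\beta\leftrightarrow\sigma_m^{-1}\beta$, we get the \emph{braided virtual knot type}. The self-linking number of $\beta$ is the exponent sum of its real crossings minus $m$. The group $U_n(VTK)$ is defined as in Example \ref{chords}, where deleting a chord means making a crossing virtual.

We write a Gauss diagram on an oriented interval as a word, read in the direction of the interval. A positive chord has an over end $a$ and an under end $b$, and a negative chord has ends $\bar a$ and $\bar b$. Primes distinguish different chords, and $\otimes$ separates different intervals. Put $R=a\otimes b$ and $\bar R=\bar a\otimes\bar b$. The \emph{braid-like moves} are the local relations
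$$R\bar R=\bar RR=1\otimes1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.$$
They are the Gauss diagrams of $\sigma_1^{\pm1}\sigma_1^{\mp1}=1$ and $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. We take the strand entering $\sigma_i$ in position $i$ to be the over strand; the other convention interchanges $a$ and $b$ throughout.

\begin{dfn}
Let $BL$ be the set of Gauss diagrams on an oriented circle modulo braid-like moves. The first Reidemeister move is not allowed.
\end{dfn}

\begin{thm}\label{vtk}
For every $n$, there is an isomorphism $\Theta:U_n(VTK)\to U_n(BL)$.
\end{thm}

\begin{thm}\label{blind}
Two virtual transverse knots with the same braided virtual knot type and the same self-linking number are equal in $U_n(VTK)$ for every $n$.
\end{thm}

\begin{exm}
By the computations in \cite{BHLR} (round, braid-like, no R1), the ranks of $U_0(BL),\dots,U_5(BL)$ are $1,2,4,9,28,105$. After discarding the constant invariant, the last four become $3,8,27,104$. These are the numbers found in \cite{H} for $p=5$ and $p=7$.
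\end{exm}

To prove these theorems, we will replace each trip around the braid axis by a fixed combination of Gauss diagrams. Fix $n$. Consider diagrams on a finite set of intervals, modulo braid-like moves and alternating sums over $n+1$ chords. An identity among these remains valid when it is inserted into a larger diagram. The operators
$$\phi(x)=a\,x\,b,\qquad L(x\otimes y)=ax\otimes yb$$
each add one new chord. Therefore $(1-\phi)^{n+1}=(1-L)^{n+1}=0$, and both operators are invertible. The same holds when $\phi$ acts on one interval of several. Define
$$\mu=\sum_{j=0}^n(1-\phi)^j(1),\qquad\kappa=\bar b\,\mu\,\bar a.$$
Then $a\mu b=1$. The coefficients of $\mu$ add up to $1$, and so do those of $\kappa$. By Lemma \ref{blocks}, it follows that $(1-\mu)^{n+1}=(1-\kappa)^{n+1}=0$.

The next lemma is a diagrammatic version of known identities for the quantum trace of a skew-invertible $R$-matrix; see \cite{Og}.

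\begin{lem}\label{commute}
The elements $\mu\otimes\mu$, $1\otimes\kappa$ and $\kappa\otimes1$ commute with $R$ and $\bar R$.
\end{lem}

\begin{proof}
To \emph{join $i$ to $j$} in $x_1\otimes x_2\otimes x_3$ will mean to replace $x_i$ and $x_j$ by the single interval $x_i\mu x_j$. We apply this to four rearrangements of the three-strand move.

In $R_{13}R_{23}\bar R_{12}=\bar R_{12}R_{23}R_{13}$, join $2$ to $3$. This gives
$$a\bar a\otimes a'\bar b\mu bb'=\bar aa\otimes\bar b(a'\mu b')b=1\otimes1.$$
In $\bar R_{23}R_{12}R_{13}=R_{13}R_{12}\bar R_{23}$, join $1$ to $2$. This gives
$$a'a\mu\bar ab'\otimes\bar bb=a(a'\mu b')\bar a\otimes b\bar b=1\otimes1.$$
Since $1=\phi(\mu)$ and $\phi$ is invertible, we can cancel the primed chord to obtain
\begin{equation}\label{exch}
a\bar a\otimes\bar b\mu b=1\otimes\mu,\qquad a\mu\bar a\otimes\bar bb=\mu\otimes1.
\end{equation}
Consequently $L(\bar a\mu\otimes\bar b\mu)=\mu\otimes\mu=L(\mu\bar a\otimes\mu\bar b)$. Cancelling $L$ shows that $\mu\otimes\mu$ commutes with $\bar R$.

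Next, join $3$ to $2$ in $\bar R_{13}\bar R_{23}R_{12}=R_{12}\bar R_{23}\bar R_{13}$, and join $2$ to $1$ in $R_{23}\bar R_{12}\bar R_{13}=\bar R_{13}\bar R_{12}R_{23}$. Using \eqref{exch}, we get
\begin{align*}
\bar R(1\otimes\kappa)R&=a\bar a\otimes\bar b'(\bar b\mu b)\bar a'=1\otimes\kappa,\\
R(\kappa\otimes1)\bar R&=\bar b'(a\mu\bar a)\bar a'\otimes\bar bb=\kappa\otimes1.\qedhere
\end{align*}
\end{proof}

A \emph{dotted diagram} is a Gauss diagram on a circle with finitely many dots away from the chord ends. We write $t$ for a dot. A closed virtual braid gives a dotted diagram with one dot on each closing arc, and we call such diagrams \emph{braided}. Cutting at the dots recovers the Gauss diagram of the braid, up to the numbering of its strands. A virtual braid is determined by its Gauss diagram \cite{Ci}, so a braided diagram determines an element of $VTK$.

A diagram with at least one dot is braided exactly when its chords can be ordered so that they strictly increase along each arc between consecutive dots. So adding dots or deleting chords keeps a diagram braided, and any diagram with a dot on every edge is braided. A positive stabilization inserts $atb$, and a negative one inserts $\bar bt\bar a$. Such an insertion at any point of a braided diagram is a stabilization, since a conjugation brings that point to the beginning of the last strand.

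\begin{lem}\label{extend}
The map from braided diagrams to $U_n(VTK)$ extends to a map $D\mapsto\langle D\rangle$ on all dotted diagrams. This extension is invariant under braid-like moves away from the dots and under insertion of $atb$, and it kills alternating sums over $n+1$ chords.
\end{lem}

\begin{proof}
In a braided diagram, inserting $1-t$ has the same effect as inserting $atb-t$. So inserting $(1-t)^{n+1}$ produces an alternating sum over $n+1$ chords. Therefore inserting $\eta=1-(1-t)^{n+1}$ does not change the class of a braided diagram.

Given $D$, choose a finite set $Z$ of points such that dots at $Z$ would make $D$ braided. Every monomial of $\eta$ contains a dot, so inserting $\eta$ at each point of $Z$ gives a combination of braided diagrams. Let $\langle D\rangle$ be its class. Enlarging $Z$ does not change this class, so it is independent of $Z$.

For a braid-like move, let $Z$ contain both ends of each interval involved and a point on every edge outside those intervals. The move is then a braid relation in every term. For an insertion of $atb$, use a set $Z$ that works before the insertion. For an alternating sum, use the same set $Z$ for all corners.
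\end{proof}

\begin{proof}[Proof of Theorem \ref{vtk}.]
Define $\Theta$ by taking the dotted diagram of a braid word and replacing every dot by $\mu$. The relations of $VB_m$ either preserve the diagram or change it by a braid-like move. Moving a virtual letter from one end of the word to the other preserves the diagram. Moving a real letter passes $t\otimes t$ through a chord, which is allowed by Lemma \ref{commute}. A positive stabilization inserts $a\mu b=1$. Alternating sums are sent to combinations of alternating sums, so $\Theta$ is well defined on $U_n(VTK)$.

By Lemma \ref{extend}, $D\mapsto\langle D\rangle$ defines a homomorphism $\Xi:U_n(BL)\to U_n(VTK)$. The composition $\Theta\Xi$ inserts copies of $1-(1-\mu)^{n+1}=1$, so it is the identity. Inside $\langle\,\cdot\,\rangle$, we have $1=\phi(t)$ at any point, and hence
$$\mu=\sum_{j=0}^n(1-\phi)^j\phi(t)=t-(1-\phi)^{n+1}(t)=t.$$
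So replacing dots by $\mu$ does not change $\langle D\rangle$, and $\Xi\Theta$ is also the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blind}.]
By Lemma \ref{commute}, $\kappa$ slides past every chord end. Inserting it anywhere on the circle therefore defines a single operator on $U_n(BL)$, which is invertible because $(1-\kappa)^{n+1}=0$. A negative stabilization applies this operator to the value of $\Theta$ and lowers the self-linking number by $2$. If $x$ and $y$ have the same braided virtual knot type, it follows that
$$\Theta(y)=\kappa^{(\operatorname{sl}(x)-\operatorname{sl}(y))/2}\,\Theta(x).$$
The theorem follows because $\Theta$ is injective.
\end{proof}

\section{Root systems and classical transverse knots}

Transverse knots in the standard contact sphere are the same as classical braids with one-component closure, modulo conjugation and positive stabilization \cite{OS}. So each of them defines an element of $VTK$.

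\begin{thm}\label{embed}
The map from transverse knots to virtual transverse knots is injective.
\end{thm}

\begin{thm}\label{many}
Every transverse knot, regarded as an element of $VTK$, has infinitely many distinct negative stabilizations.
\end{thm}

By Theorem \ref{blind}, these stabilizations all have the same finite type invariants. A related phenomenon was found by Kamada \cite{Ka}, who showed that virtual exchange moves do not follow from conjugations and right stabilizations.

The idea of the proofs is to carry a reflection subgroup along a sequence of moves. The subgroup selects certain crossings, and these assemble into a classical braid. The selection rule is modeled on the retractions onto parabolic subgroups of Artin groups in \cite{GP,CP,BCP}, and our families of roots are Dyer's canonical generators \cite{Dy}.

By a theorem of Rabenda (see \cite[Proposition 2.1]{BCP}), $VB_m=KB_m\rtimes\mathfrak S_m$. Here $KB_m$ is the Artin group with generators $\delta_{ij}$, for $1\le i\ne j\le m$, and relations
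$$\delta_{ij}\delta_{kl}=\delta_{kl}\delta_{ij},\qquad\delta_{ij}\delta_{jk}\delta_{ij}=\delta_{jk}\delta_{ij}\delta_{jk},$$
where different letters denote different indices. The symmetric group permutes the indices, and $\sigma_i=\delta_{i,i+1}$. Conjugation, stabilization and destabilization all preserve membership in the groups $KB_m$. Starting from a classical braid, we therefore only meet three moves: renumbering the indices, conjugating within $KB_m$, and $\beta\leftrightarrow\delta_{m,m+1}^{\pm1}\beta$.

Let $W_m$ be the corresponding Coxeter group, with generators $s_{ij}$, and write $\bar\beta\in W_m$ for the image of $\beta\in KB_m$. Define $\pi:W_m\to\mathfrak S_m$ by $\pi(s_{ij})=(i\ j)$. The closure of $\beta$ has one component exactly when $\pi(\bar\beta)$ is an $m$-cycle.

The root lattice $Q_m$ has a basis of simple roots $\alpha_s$, written $\alpha_{ij}$ when $s=s_{ij}$. It carries a symmetric form with $\langle\alpha_s,\alpha_s\rangle=2$. For $s\ne s'$, the product $\langle\alpha_s,\alpha_{s'}\rangle$ is $0$, $-1$ or $-2$, according as $ss'$ has order $2$, $3$ or $\infty$. A root $\rho$ has a reflection $r_\rho(x)=x-\langle x,\rho\rangle\rho$ in $W_m$. We use the following standard facts, valid for any symmetric generalized Cartan matrix \cite[Chapters 3 and 5]{Kac}.
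\begin{itemize}
\item[a)] Every root is positive or negative, and $s$ permutes the positive roots other than $\alpha_s$.
\item[b)] If $s_1\cdots s_k$ is reduced, then $s_1\cdots s_{k-1}\alpha_{s_k}$ is positive.
\item[c)] A root in the span of a set of simple roots is a root of the subgroup generated by their reflections.
\end{itemize}

Define $f:Q_m\to(\Z/3)^m$ by $f(\alpha_{ij})=\varepsilon_i-\varepsilon_j$, where the $\varepsilon_i$ are the standard basis vectors. Checking pairs of simple roots, and using $-2\equiv1$, we find
\begin{equation}\label{mod3}
\langle x,y\rangle\equiv f(x)\cdot f(y)\pmod3.
\end{equation}
It follows that $f$ is equivariant with respect to $\pi$. So every root $\rho$ has $f(\rho)=\varepsilon_i-\varepsilon_j$ for a unique ordered pair $(i,j)$, and then $\pi(r_\rho)=(i\ j)$. We call $i\to j$ the \emph{arrow} of $\rho$.

\begin{dfn}
An \emph{obtuse family} is a finite indexed family $\Pi=(\rho_e)$ of positive roots with $\langle\rho_e,\rho_{e'}\rangle\le0$ for $e\ne e'$. Let $W_\Pi$ be the subgroup generated by their reflections. Let $A_\Pi$ be the Artin group generated by the indices $e$, in which $e$ and $e'$ commute if $\langle\rho_e,\rho_{e'}\rangle=0$, satisfy the braid relation if $\langle\rho_e,\rho_{e'}\rangle=-1$, and satisfy no relation otherwise.
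\end{dfn}

The Gram matrix of $\Pi$ is a symmetric generalized Cartan matrix. Its Coxeter group maps onto $W_\Pi$, and its root lattice maps equivariantly to $Q_m$. Applying (b) in that lattice gives the following.
\begin{itemize}
\item[$(\dagger)$] If $r_{\rho_1}\cdots r_{\rho_k}$ is a shortest expression for an element of $W_\Pi$ with all $\rho_j\in\Pi$, then each $r_{\rho_1}\cdots r_{\rho_{j-1}}\rho_j$ is a nonzero sum of members of $\Pi$, with repetitions allowed.
\end{itemize}

Given an obtuse family, we read a word $w$ in the generators of $KB_m$ from left to right. On reading $\delta_s^{\pm1}$, we do one of two things. If the current family $\Pi$ has $\rho_e=\alpha_s$, we record $e^{\pm1}$ and keep $\Pi$. Otherwise we record nothing and replace $\Pi$ by $s\Pi$, which is obtuse by (a). The Gram matrix never changes. Write $\Pi\cdot w$ for the final family and $o(\Pi,w)\in A_\Pi$ for the record.

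\begin{lem}\label{read}
Both $\Pi\cdot w$ and $o(\Pi,w)$ depend only on the element $\beta\in KB_m$ represented by $w$. We have $W_{\Pi\cdot\beta}=\bar\beta^{-1}W_\Pi\bar\beta$, and if $\bar\beta\in W_\Pi$, then $\Pi\cdot\beta=\Pi$.
\end{lem}

\begin{proof}
If $\alpha_s\notin\Pi$, then $\alpha_s\notin s\Pi$. So a cancelling pair of letters has no effect in either case. If $s$ and $s'$ commute, each fixes the simple root of the other. The order of the two letters then does not affect which of them are recorded, and if both are recorded, their indices commute.

Suppose that $ss'$ has order $3$, and write $\alpha=\alpha_s$ and $\alpha'=\alpha_{s'}$. An obtuse family that contains $\alpha+\alpha'$ contains neither $\alpha$ nor $\alpha'$. Up to symmetry there are four cases. In each of them, the words $\delta_s\delta_{s'}\delta_s$ and $\delta_{s'}\delta_s\delta_{s'}$ give the same result:
\begin{center}
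\begin{tabular}{|c|c|c|}
\hline
$\Pi\cap\{\alpha,\alpha',\alpha+\alpha'\}$&final family&record\\ \hline
$\varnothing$&$ss's\Pi=s'ss'\Pi$&$1$\\
$\{\rho_e=\alpha\}$&$ss'\Pi$&$e$\\
$\{\rho_e=\alpha+\alpha'\}$&$\Pi$&$e$\\
$\{\rho_e=\alpha,\ \rho_{e'}=\alpha'\}$&$\Pi$&$ee'e=e'ee'$\\ \hline
\end{tabular}
\end{center}

Next we claim that $\bar w(\Pi\cdot w)=u\Pi$ as indexed families, for some $u\in W_\Pi$. We induct on the length of $w$. An unrecorded letter does not change the left side. A letter recorded as $e^{\pm1}$ applies the reflection in $u\rho_e$ to it, which replaces $u$ by $ur_{\rho_e}$. This proves the claim and the formula for $W_{\Pi\cdot\beta}$.

If $\bar\beta\in W_\Pi$, we get $\Pi\cdot\beta=u'\Pi$ with $u'\in W_\Pi$. If $u'\ne1$, then by $(\dagger)$ it sends the last root in its shortest expression to a negative root. This is impossible, so $u'=1$.
\end{proof}

\begin{dfn}
Suppose that $\beta\in KB_m$ has one-component closure. A \emph{marking} of $\beta$ is an obtuse family $\Pi$ of $m-1$ roots with $\bar\beta\in W_\Pi$, considered up to reindexing. Its \emph{record} is $o(\Pi,\beta)$.
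\end{dfn}

The $m-1$ transpositions of a marking generate a transitive group. So its arrows form a directed tree $T$ on $\{1,\dots,m\}$, whose edges are the indices $e$. By \eqref{mod3}, two edges whose roots have product $0$ are disjoint, and two edges whose roots have product $-1$ meet head to tail.

\begin{lem}\label{mark}
Markings behave as follows.
\begin{itemize}
\item[1)] A classical braid $\beta$ has exactly one marking. Its tree is $1\to2\to\dots\to m$, and its record is $\beta$.
\item[2)] Renumbering and conjugation carry markings bijectively to markings. They preserve the Gram matrix, the abstract directed tree, and the conjugacy class of the record.
\item[3)] Let $\beta\in KB_m$ and $s=s_{m,m+1}$. The markings of $\delta_s^{\pm1}\beta$ are exactly the families $\Pi\cup\{\alpha_s\}$, where $\Pi$ is a marking of $\beta$. The tree gains an edge $e$ from $m$ to $m+1$, and the record becomes $e^{\pm1}o(\Pi,\beta)$.
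\end{itemize}
\end{lem}

\begin{proof}
In (2), renumbering is clear. By Lemma \ref{read}, $\Pi\mapsto\Pi\cdot g$ is a bijection from the markings of $\beta$ to those of $g^{-1}\beta g$, and the new record is $o(\Pi,g)^{-1}o(\Pi,\beta)\,o(\Pi,g)$. Each step of the reading only renumbers the vertices of the tree.

For the other two parts, let $Y$ be a set of simple reflections. It generates a subgroup $W_Y$, and its simple roots span a sublattice $Q_Y$. Adjoin a vector $\lambda$ to the root lattice, with $\langle\lambda,\alpha_s\rangle=0$ for $s\in Y$ and $\langle\lambda,\alpha_s\rangle=1$ otherwise. The reflection formula extends the action of the Coxeter group to this larger lattice. For a shortest expression $u=r_{\rho_1}\cdots r_{\rho_k}$ in $W_\Pi$, we have
$$\lambda-u\lambda=\sum_{j=1}^k\langle\lambda,\rho_j\rangle\,r_{\rho_1}\cdots r_{\rho_{j-1}}\rho_j.$$
The coefficients are nonnegative integers, so $(\dagger)$ has two consequences.
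\begin{itemize}
\item[i)] If $u\in W_Y$, the left side is zero. Hence every $\rho_j$ lies in $Q_Y$.
\item[ii)] If $u\in sW_Y$ with $s\notin Y$, the left side is $\alpha_s$. Hence $\alpha_s$ is a sum of members of $\Pi$, and so $\alpha_s\in\Pi$.
\end{itemize}

For (1), take $Y=\{s_{12},\dots,s_{m-1,m}\}$. The simple roots of $Y$ form a marking with the stated tree and record. Let $\Pi$ be any marking. An $m$-cycle is not a product of fewer than $m-1$ different transpositions, even with repetitions, so (i) gives $\Pi\subseteq Q_Y$. The positive roots in $Q_Y$ are the sums $\alpha_{i,i+1}+\dots+\alpha_{j-1,j}$, with arrows $i\to j$ for $i<j$. Two of them with the same head or the same tail have positive product. So the tree is a directed increasing path through all the vertices, which determines $\Pi$.

For (3), a marking $\Pi$ of $\beta$ gives the marking $\Pi\cup\{\alpha_s\}$, because $\alpha_s$ has nonpositive product with every positive root in $Q_m$. The first letter is recorded as $e^{\pm1}$. While $\beta$ is being read, the root with index $e$ keeps $\alpha_s$-coefficient $1$, so $e$ is not recorded again. This gives the stated record.

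Conversely, let $\Pi'$ be a marking of $\delta_s^{\pm1}\beta$, and let $Y$ consist of the generators of $W_m$. By (ii), $\alpha_s\in\Pi'$, and hence $\bar\beta\in W_{\Pi'}$. By (i), $\bar\beta\in W_\Pi$ for $\Pi=\Pi'\cap Q_m$. Since $\pi(\bar\beta)$ is an $m$-cycle, $\Pi$ has at least $m-1$ members. Thus $\Pi'=\Pi\cup\{\alpha_s\}$, and by (c), $\Pi$ is a marking of $\beta$.
\end{proof}

Consequently, every braid obtained from a classical one by our three moves has exactly one marking.

\begin{proof}[Proof of Theorem \ref{embed}.]
Let $\beta$ be such a braid, with marking $\Pi$ and tree $T$. Embed $T$ in the interior of a disk, with its vertices as marked points. Half twists about disjoint arcs commute, and half twists about arcs sharing one endpoint satisfy the braid relation. Sending each edge to its positive half twist therefore defines a homomorphism from $A_\Pi$ to the classical braid group $B_m$, up to conjugation. The image of the record closes to a transverse link. Let $\mathcal T(\beta)$ be the set of transverse isotopy classes obtained from all embeddings of $T$.

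By Lemma \ref{mark}(2), renumbering and conjugation preserve $\mathcal T$. A positive stabilization adds a leaf edge $e$ to $T$ and multiplies the record by $e$. Every embedding of $T$ extends to the larger tree, and every embedding of the larger tree restricts to $T$. Given one, choose a disk neighborhood $N$ of $T$ that meets $e$ in an initial segment. The image of the old record is supported in $N$. The arc $e$ crosses $\partial N$ once and ends at the only marked point outside $N$. Multiplying by its half twist is thus a classical positive stabilization, so $\mathcal T$ is again preserved.

If $\beta$ is classical, then $T$ is a path. Its embedding is unique up to an orientation-preserving homeomorphism of the disk. By Lemma \ref{mark}(1), $\mathcal T(\beta)$ then consists of the transverse closure of $\beta$ alone. So two classical braids that agree in $VTK$ have the same transverse closure.
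\end{proof}

\begin{proof}[Proof of Theorem \ref{many}.]
We again consider braids obtained from a classical braid by the three moves. By Lemma \ref{mark}, each of their trees is directed away from a single vertex. Give the edges leaving that vertex \emph{level} $h=0$. If $e$ starts at the head of $e'$, set $h(e)=h(e')$ when $\langle\rho_e,\rho_{e'}\rangle=-1$, and $h(e)=h(e')+1$ otherwise. Generators of $A_\Pi$ that are subject to a braid relation have the same level. So $e\mapsto q^{h(e)}$ defines a homomorphism $\chi$ from $A_\Pi$ to the additive group $\Z[q]$. Put
$$\operatorname{sl}_q(\beta)=\chi\big(o(\Pi,\beta)\big)-\sum_eq^{h(e)}.$$
By Lemma \ref{mark}, $\operatorname{sl}_q$ is unchanged by renumbering, conjugation and positive stabilization. It is therefore an invariant of these virtual transverse knots. A negative stabilization whose new edge has level $j$ subtracts $2q^j$ from it. It remains to show that arbitrarily large levels occur.

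Suppose that stabilizing $\beta\in KB_m$ creates an edge $e$ of level $j$. Stabilize positively, so that $\rho_e=\alpha_{m,m+1}$. Next conjugate by $\delta_{m+1,m}$, whose simple root is not in the marking, and then interchange the indices $m$ and $m+1$. The new braid represents the same element of $VTK$ as $\beta$, and now
$$\rho_e=\alpha_{m+1,m}+2\alpha_{m,m+1}.$$
This root has arrow $m\to m+1$, and its product with $\alpha_{m+1,m+2}$ is $-4$. Stabilizing the new braid therefore creates an edge of level $j+1$.

Starting from a classical braid $\beta$, where $j=0$, we obtain negative stabilizations with invariant $\operatorname{sl}_q(\beta)-2q^j$ for every $j\ge0$. These are pairwise distinct in $VTK$.
\end{proof}

\end{document}
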